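\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\im}{Im}

\title[Fractional integrals of cusp forms]{A short proof that fractional integrals of cusp forms are pure fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chamizo, Petrykiewicz and Ruiz-Cabello showed that the fractional integral of order $\alpha>r/2$ of a cusp form of weight $r$ has H\"older exponent $\alpha-r/2$ at every irrational point. We give a short self-contained proof of this theorem and of the general result on Fourier series behind it. The proof rests on Euler's Gamma integral and Dirichlet's approximation theorem. The same formulas give the exponents at the rational points.
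\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a continuous function $F:\R\to\C$ at a point $x_0$ can be measured by polynomial approximation or by the behavior of the derivatives nearby. We use the three exponents considered in \cite{CPR}.

\begin{definition}
We write $F\in C^s(x_0)$ if $F(x_0+h)=P(h)+O(|h|^s)$ as $h\to0$ for some polynomial $P$. The supremum of these $s\ge0$ is the \emph{pointwise H\"older exponent} $\beta(x_0)$.
\end{definition}

\begin{definition}
Consider the integers $k\ge0$ such that $F$ is of class $C^k$ near $x_0$, and for $0<s\le1$ the condition
\[
F^{(k)}(x)-F^{(k)}(x')=O(|x-x'|^s).
\]
The \emph{restricted local H\"older exponent} $\beta^*(x_0)$ is the supremum of $k+s$ when the condition is required for $x'=x_0$ and $x$ near $x_0$. The \emph{local H\"older exponent} $\beta^{**}(x_0)$ is the supremum when it is required for all $x,x'$ near $x_0$. An empty supremum is $0$.
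\end{definition}

Taylor's formula gives
\begin{equation}\label{compare}
\beta(x_0)\ge\beta^*(x_0)\ge\beta^{**}(x_0).
\end{equation}

Chamizo, Petrykiewicz and Ruiz-Cabello found a criterion for equality in \eqref{compare} when $F$ is a fractional integral of a Fourier series \cite[Theorem~2.1]{CPR}. They deduced that for a cusp form of weight $r$ the three exponents equal $\alpha-r/2$ at all irrationals, where $\alpha$ is the order of integration \cite[Theorem~3.1]{CPR}. Our purpose is to simplify the proof of these two theorems.

The original argument estimates high derivatives of the Poisson kernel and then performs a second fractional integration. It takes from \cite{Ch} a bound for the partial sums of a cusp form and a lower bound on vertical lines, and it uses Jaffard's wavelet criterion for the sine and cosine series. Pastor \cite{Pa} later found the exponents for all modular forms by means of wavelets, Ford circles and an approximate functional equation. For forms that are not cusp forms, Broucke and Vindas \cite[\S5]{BV} avoided wavelets at the irrationals. They use contour integration and the Phragm\'en--Lindel\"of principle, separate integral from nonintegral $\alpha$, and take Pastor's bounds for the form as given. Related results on boundary values of automorphic forms are in \cite{MS} and \cite{Ot}.

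Two observations shorten the proof. First, the polynomial $P$ can be replaced by a trigonometric polynomial, which alters only finitely many Fourier coefficients. The upper bound for $\beta$ then follows from one application of dominated convergence, for every $\alpha$ and with no vanishing moments to check. Second, a cusp form that is too small on the vertical line over an irrational must, by compactness, vanish on an arc. No information on its partial sums or on the position of its zeros is needed.

The ingredients have precedents. The integral \eqref{down} appears in \cite{CPR} and \cite{Pa}, and H\"older estimates of this kind go back to Hardy and Littlewood \cite{HL}. The kernel in \eqref{up} is the analytic wavelet of Petrykiewicz \cite{Pe}, who follows \cite{HT} and \cite{Ja}. Subtracting a trigonometric polynomial is a familiar device for lacunary series \cite[Chapter~V]{Ka}. A passage to the limit like ours occurs in \cite[Proposition~1(ii)]{Pe}, for forms that are not cusp forms at badly approximable points. We use no result of these works.

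Section~\ref{s:general} contains the general criterion. Section~\ref{s:modular} opens with the theorem on cusp forms, which completes the main proof. The rest of that section recovers the results of \cite{CPR} at rational points, in the full range obtained in \cite{Pa}. Section~\ref{s:examples} gives two examples.

\section{General results}\label{s:general}

Let $\{a_n\}_{n\ne0}$ be a complex sequence of polynomial growth and put $e(z)=e^{2\pi iz}$. Its fractional integral of order $\alpha$ is
\begin{equation}\label{series}
f_\alpha(x)=\sum_{n\ne0}\frac{a_n}{|n|^\alpha}e(nx),
\end{equation}
summed symmetrically. For $z=x+iy$ in the upper half plane $\HH$ we set
\[
f^+(z)=\sum_{n>0}a_ne(nz),\qquad f^-(z)=\sum_{n<0}a_ne(n\bar z),\qquad f=f^++f^-.
\]
The function $f$ is harmonic, and it decays exponentially as $y\to\infty$ together with its derivatives. As usual, $A\ll B$ means $A=O(B)$.

\begin{theorem}\label{th:general}
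Let $\alpha>\gamma>0$ and suppose that, for each $\lambda>\gamma$,
\begin{equation}\label{growth}
f(x+iy)\ll y^{-\lambda}\qquad\text{as $y\to0^+$, uniformly in $x$.}
\end{equation}
\begin{enumerate}
\item[(a)] The series $f_\alpha$ converges uniformly and $\beta^{**}\ge\alpha-\gamma$ everywhere.
\item[(b)] If $f^+(x_0+iy)$ or $f^-(x_0+iy)$ is not $o(y^{-\gamma})$ as $y\to0^+$, then no polynomial $P$ satisfies $f_\alpha(x_0+h)=P(h)+o(|h|^{\alpha-\gamma})$, and
\[
\beta(x_0)=\beta^*(x_0)=\beta^{**}(x_0)=\alpha-\gamma.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2.1]{CPR}. There it is assumed that the sums $S_N^\pm(x)=\sum_{0<\pm n\le N}a_ne(nx)$ are $O(N^\lambda)$ uniformly in $x$ for each $\lambda>\gamma$, and that $f(x_0+iy)\ne o(y^{-\gamma})$. (A constant term $a_0$ affects neither condition.) The second condition implies the hypothesis of (b), and the first implies \eqref{growth} because
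\[
f^\pm(x+iy)=(1-e^{-2\pi y})\sum_{N\ge1}S_N^\pm(x)e^{-2\pi Ny}\ll y^{-\lambda}.
\]

\begin{proof}
(a) Take an integer $k\ge0$ and $0<s<1$ with $k+s<\alpha-\gamma$. By \eqref{growth} with $\lambda=\alpha-k-s$ and Cauchy's estimates for harmonic functions on the disc of center $x+iy$ and radius $y/2$,
\[
y^{\alpha-1}\,\partial_x^jf(x+iy)\ll y^{k+s-j-1}\qquad(y>0,\ j\ge0).
\]
For $j\le k$ this is integrable at $y=0$. In view of the exponential decay,
\begin{equation}\label{down}
F(x)=\frac{(2\pi)^\alpha}{\Gamma(\alpha)}\int_0^\infty y^{\alpha-1}f(x+iy)\,dy
\end{equation}
can be differentiated $k$ times under the integral sign. Using $j=k$ for $y<|h|$, and the mean value theorem with $j=k+1$ for $y\ge|h|$, we get
\[
F^{(k)}(x+h)-F^{(k)}(x)\ll\int_0^{|h|}y^{s-1}\,dy+|h|\int_{|h|}^\infty y^{s-2}\,dy\ll|h|^s
\]
uniformly in $x$. By Fubini's theorem and Euler's integral, the Fourier series of $F$ is \eqref{series}. The Fourier series of a periodic H\"older continuous function converges to it uniformly \cite[II.10]{Zy}, so $F=f_\alpha$. Now let $k+s\to\alpha-\gamma$.

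(b) For $w\in\HH$, Euler's integral gives
\[
K(w):=\int_0^\infty\xi^\alpha e(\xi w)\,d\xi=\frac{\Gamma(\alpha+1)}{(-2\pi iw)^{\alpha+1}}.
\]
Thus $t\mapsto K(z-t)$ is integrable on $\R$, and by Fourier inversion $\int_\R e(nt)K(z-t)\,dt$ equals $n^\alpha e(nz)$ for $n>0$ and $0$ for $n\le0$. Integrating term by term, we obtain for any fixed trigonometric polynomial $T$
\begin{equation}\label{up}
f^+(z)=\int_\R(f_\alpha-T)(t)\,K(z-t)\,dt+O(1)\qquad(z\in\HH),
\end{equation}
since $T$ contributes finitely many bounded terms. The same holds for $f^-$ with $\overline K$ in place of $K$.

Put $s=\alpha-\gamma$ and suppose that $f_\alpha(x_0+h)=P(h)+o(|h|^s)$. For small $h$ we can expand $P(h)$ in powers of $v=e(h)-1$, because $2\pi ih=\log(1+v)$. The terms of degree at most $s$ form a trigonometric polynomial $T(x_0+h)=P(h)+o(|h|^s)$. Then $G(h)=(f_\alpha-T)(x_0+h)$ is bounded and is $o(|h|^s)$ as $h\to0$. In particular $G(h)\ll|h|^s$ on all of $\R$. Substituting $t=x_0+yu$ in \eqref{up},
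\[
y^\gamma f^\pm(x_0+iy)\ll y^\gamma+\int_\R\frac{|G(yu)|}{y^s}\,\frac{du}{|u-i|^{\alpha+1}}.
\]
The integrand tends to $0$ as $y\to0^+$, and it is $O(|u|^s|u-i|^{-\alpha-1})$, which is integrable since $s<\alpha$. Hence both $f^\pm(x_0+iy)$ are $o(y^{-\gamma})$, against the hypothesis. So $P$ does not exist and $\beta(x_0)\le\alpha-\gamma$. The equalities follow from (a) and \eqref{compare}.
\end{proof}

\section{Fractional integrals of modular forms}\label{s:modular}

Let $f(z)=\sum_{n\ge0}a_ne(nz)$ be a nonzero modular form of real weight $r>0$, with a unimodular multiplier system, for a subgroup $\Gamma$ of finite index in $\SL_2(\Z)$. By definition (see \cite[\S2]{Iw}), the function
\[
\Phi(z)=y^{r/2}|f(z)|
\]
is $\Gamma$-invariant, and for each $\sigma\in\SL_2(\Z)$ there is an expansion
\begin{equation}\label{cusp}
\Phi(\sigma w)=(\im w)^{r/2}\,\Big|\sum_{n\ge0}b_n\,e\big((n+\kappa)w/m\big)\Big|
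\end{equation}
with $m\in\Z^+$ and $0\le\kappa<1$. The form is \emph{cuspidal} at $\sigma\infty$ if this series has no constant term, and it is a \emph{cusp form} if that happens for all $\sigma$. Every point of $\HH$ is $\sigma w$ with $\im w\ge1/2$, and there are finitely many cosets $\Gamma\sigma$. Hence $\Phi$ is bounded when $f$ is a cusp form.

Given a reduced fraction $p/q$ with $q\ge1$, choose $0\le a<q$ with $ap\equiv-1\pmod q$. Then
\begin{equation}\label{g}
g=\begin{pmatrix}a&-(ap+1)/q\\ q&-p\end{pmatrix}\in\SL_2(\Z),\qquad gz=\frac aq-\frac1{q(qz-p)}.
\end{equation}

Besides $f_\alpha(x)=\sum_{n\ge1}a_nn^{-\alpha}e(nx)$ we consider
\[
f_\alpha^c(x)=\sum_{n\ge1}\frac{a_n}{n^\alpha}\cos(2\pi nx),\qquad
f_\alpha^s(x)=\sum_{n\ge1}\frac{a_n}{n^\alpha}\sin(2\pi nx).
\]
All three are of the form \eqref{series}. In each case $f^+(z)$ is a nonzero multiple of $f(z)-a_0$, and $f^-(z)$ is a multiple of $f(-\bar z)-a_0$. So the hypotheses of Theorem~\ref{th:general} need only be checked for $f$ itself, and the $a_n$ need not be real.

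\begin{theorem}\label{th:main}
Let $f$ be a cusp form of weight $r$ and let $\alpha>r/2$. At every irrational $x_0$, each of $f_\alpha$, $f_\alpha^c$, $f_\alpha^s$ satisfies
\[
\beta(x_0)=\beta^*(x_0)=\beta^{**}(x_0)=\alpha-r/2.
\]
\end{theorem}

\begin{proof}
As $\Phi$ is bounded, \eqref{growth} holds with $\gamma=r/2$. By Theorem~\ref{th:general} it suffices to show that $\Phi(x_0+iy)$ does not tend to $0$ as $y\to0^+$.

Dirichlet's theorem provides reduced fractions $p/q$ with $q\to\infty$ such that $\theta=q(qx_0-p)$ lies in $[-1,1]$. Take $g$ as in \eqref{g}. Along a subsequence, $a/q\to a_*$, $\theta\to\theta_*$, and $g^{-1}$ stays in a single coset $\Gamma\sigma$, so that $\Phi(z)=\Phi(\sigma gz)$. For every $t>0$ we then have
\[
\Phi\Big(x_0+\frac{it}{q^2}\Big)=\Phi\Big(\sigma\Big(\frac aq-\frac1{\theta+it}\Big)\Big)\longrightarrow\Phi\Big(\sigma\Big(a_*-\frac1{\theta_*+it}\Big)\Big).
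\]
If all these limits were $0$, the holomorphic function $f$ would vanish on an arc in $\HH$, and hence identically.
\end{proof}

The \emph{spectrum of singularities} assigns to each $s$ the Hausdorff dimension of $\{x:\beta(x)=s\}$, or $-\infty$ if this set is empty. A function is a \emph{multifractal} if its spectrum has nondiscrete image.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{th:main}, none of the three functions is a multifractal, and none is of class $C^k$ on an interval if $k\ge\alpha-r/2$. For $\alpha=r/2+1$ they are not differentiable at any irrational point.
\end{corollary}

\begin{proof}
Since $\beta$ is constant outside a countable set, the spectrum takes no values other than $1$, $0$ and $-\infty$. If either of the other claims failed, there would be a Taylor expansion at an irrational point with error $o(|h|^{\alpha-r/2})$. This is excluded by Theorem~\ref{th:general}(b).
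\end{proof}

The second claim includes \cite[Lemma~3.5]{CPR}, which is proved there through an approximate functional equation. For the third, compare \cite{Ot} and the remark after Theorem~3 in \cite{Pa}.

\medskip

We turn to the rational points. The next result is \cite[Theorems~3.3 and~3.4]{CPR} without the restriction $\alpha\ge1+\lfloor2\alpha-r\rfloor$, which was first removed in \cite{Pa}. (The formula for $\beta^*$ is printed in \cite{CPR} with $\lfloor2\alpha-r\rfloor$ as its first term, but the proof given there yields the value below.) The Taylor expansion under the integral sign that we use is in the spirit of \cite[\S5]{BV}.

\begin{theorem}\label{th:rational}
Let $f$ be a cusp form of weight $r$ and let $\delta=\alpha-r/2>0$, with fractional part $\{\delta\}$. At every rational $x_0$, each of $f_\alpha$, $f_\alpha^c$, $f_\alpha^s$ satisfies
\[
\beta(x_0)=2\delta,\qquad\beta^*(x_0)=\lfloor\delta\rfloor+\min(1,2\{\delta\}),\qquad\beta^{**}(x_0)=\delta.
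\]
\end{theorem}

\begin{proof}
Let $F$ be one of the three functions. Write $x_0=p/q$ and take $g$ as in \eqref{g}, so that $\im gz=y/(q^2|z-x_0|^2)$. By \eqref{cusp} with $\sigma=g^{-1}$ and the boundedness of $\Phi$, there is $c>0$ such that
\begin{equation}\label{decay}
f(z)\ll y^{-r/2}\exp\big(-cy/|z-x_0|^2\big)\qquad(z\in\HH).
\end{equation}

We first show that $\beta(x_0)\ge2\delta$. It is enough to treat $f_\alpha$, since $F$ is a linear combination of $f_\alpha(x)$ and $f_\alpha(-x)$. Fix an integer $N\ge2\delta$. By \eqref{decay}, Cauchy's estimates and the decay at infinity, each derivative of $f$ is $O(y^Ne^{-y})$ in the sector $|x-x_0|\le y$. Let $Q_y(h)$ be the Taylor polynomial of order $N-1$ of $h\mapsto f(x_0+h+iy)$, and let $0<|h|\le1$. Taylor's theorem for $y\ge|h|$, and \eqref{decay} for $y<|h|$, give
\[
f(x_0+h+iy)-Q_y(h)\ll|h|^N(1+y^N)e^{-y}+y^{-r/2}e^{-cy/(2h^2)}.
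\]
Insert this in \eqref{down}. The term $Q_y$ integrates to a polynomial in $h$, and the error is $O(|h|^N+|h|^{2\delta})=O(|h|^{2\delta})$.

Suppose now that $F\in C^s(x_0)$ with $s>2\delta$, and fix $\delta<s'<\min(s,\alpha)$. As in the proof of Theorem~\ref{th:general}(b), there is a trigonometric polynomial $T$ with
\[
(F-T)(x_0+t)\ll\min(1,|t|^s)\ll|h|^s+|t-h|^{s'}\qquad(t,h\in\R).
\]
Then \eqref{up} yields
\[
\Phi(x_0+h+iy)\ll y^{r/2}+y^{-\delta}|h|^s+y^{s'-\delta}.
\]
Choose $w$ with $\Phi(g^{-1}w)\ne0$ and evaluate at the points $g^{-1}(w+jm)$, $j\to\infty$, with $m$ as in \eqref{cusp}. The left side is a nonzero constant. These points tend to $x_0$ and satisfy $h^2\le y/(q^2\im w)$, so the right side tends to $0$. This contradiction shows that $\beta(x_0)=2\delta$.

Theorem~\ref{th:general}(a) gives $\beta^{**}(x_0)\ge\delta$. Equality holds by Theorem~\ref{th:main}, because every neighborhood of $x_0$ contains irrationals.

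Finally, let $k$ be the integer with $0<\delta-k\le1$. Then $F$ is of class $C^k$, and by Corollary~\ref{cor} it is not of class $C^{k+1}$ on any interval. Comparing Fourier coefficients, $F^{(k)}$ is a nonzero multiple of $f_{\alpha-k}$, $f_{\alpha-k}^c$ or $f_{\alpha-k}^s$, so its pointwise exponent at $x_0$ is $2(\delta-k)$. Therefore $\beta^*(x_0)=k+\min(1,2(\delta-k))$, which is the stated value.
\end{proof}

The remaining theorem of \cite{CPR}, their Theorem~3.6, turns out to be a special case of the general criterion.

\begin{theorem}
Let $f$ be a modular form of weight $r$ that is not cuspidal at $p/q$, and let $\alpha>r$. Then the three exponents of $f_\alpha$, $f_\alpha^c$, $f_\alpha^s$ at $p/q$ equal $\alpha-r$.
\end{theorem}

\begin{proof}
For $y\le1$ write $z=\sigma w$ with $\sigma\in\SL_2(\Z)$ and $\im w\ge1/2$. Then $\im w\le1/y$, and \eqref{cusp} gives $f(z)\ll y^{-r}$. For $z=p/q+iy$ we have $\im gz=1/(q^2y)$, so by \eqref{cusp} with $\sigma=g^{-1}$ the quantity $y^r|f(z)|$ tends to $q^{-r}|b_0|\ne0$. Apply Theorem~\ref{th:general} with $\gamma=r$.
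\end{proof}

\section{Examples}\label{s:examples}

Let $\sum a_ne(nz)$ be the cusp form of weight $2$ attached to an elliptic curve over $\Q$. The series
\[
\sum_{n\ge1}\frac{a_n}{n^{7/4}}\sin(2\pi nx)
\]
is plotted in \cite[\S4]{CPR} for a curve of conductor $14$. Its three exponents equal $3/4$ at the irrationals, while $(\beta,\beta^*,\beta^{**})=(3/2,1,3/4)$ at the rationals. Its spectrum of singularities is therefore $1$ at $3/4$, $0$ at $3/2$, and $-\infty$ elsewhere.

Ramanujan's function $\tau(n)$ gives a cusp form of weight $12$. For
\[
\sum_{n\ge1}\frac{\tau(n)}{n^7}\cos(2\pi nx)
\]
the exponents equal $1$ at the irrationals, a value that by itself does not decide differentiability. By Corollary~\ref{cor} and Theorem~\ref{th:rational}, this function is differentiable exactly at the rational points.

\end{document}
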